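\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\br}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wo}{\widehat{\omega}}
\newcommand{\wa}{\widehat{\alpha}}

\begin{document}
\title[The bounded fundamental class]{The bounded fundamental class and isoperimetric inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Kim and Kim: the bounded fundamental class of a complete pinched negatively curved manifold of dimension at least three vanishes if and only if the Cheeger constant is positive. We show that this fails when the curvature is allowed to tend to $-\infty$, however slowly. We find the isoperimetric inequalities that replace Cheeger's for locally pinched manifolds, and for all three-manifolds of curvature at most $-1$. We also answer a question of Sullivan: on every Riemannian manifold with positive Cheeger constant, the volume form has a smooth bounded primitive.
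\end{abstract}

\maketitle

\section{Introduction}

The singular cochains of a space $M$ that are uniformly bounded on simplices form a complex. Its cohomology $H^*_b(M,\br)$ is the bounded cohomology of $M$, and the sup norm induces a seminorm $\|\cdot\|_\infty$ on it \cite{Gr82}. In top degree, bounded cohomology can retain geometric information about an open manifold that ordinary cohomology loses. This paper determines what that information is for the volume form of a negatively curved manifold.

Unless otherwise stated, manifolds are connected, oriented and without boundary. Let $M$ be a complete Riemannian $n$-manifold with volume form $\omega_M$ and sectional curvature $K\leq -a^2<0$. Geodesic simplices of dimension at least two have uniformly bounded volume \cite{IY82}. Integrating $\omega_M$ over the geodesic straightening of a singular simplex therefore gives a bounded cocycle $\wo_M$. Its class $[\wo_M]\in H^n_b(M,\br)$ is the \emph{bounded fundamental class}. The \emph{Cheeger constant} of $M$ is
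$$h(M)=\inf_U\frac{\Area(\partial U)}{\Vol(U)},$$
where $U$ runs over the nonempty relatively compact open sets with smooth boundary.

Soma \cite{So97} proved that, for a tame hyperbolic three-manifold of infinite volume, $[\wo_M]$ vanishes exactly when $M$ is geometrically finite. Kim and Kim \cite{KK11,KK15} extended this to pinched three-manifolds with positive injectivity radius. For $n\geq 3$ they also treated pinched geometrically finite manifolds and rank one locally symmetric spaces. They expected $[\wo_M]=0$ to be equivalent in general to $h(M)>0$, and to the existence of a bounded primitive of $\omega_M$. Had\v{z}iosmanovi\'c \cite{Ha25} proved that $h(M)>0$ implies $[\wo_M]=0$ for $n\geq3$. He proved the converse when $M$ has bounded curvature and positive injectivity radius. The conjecture for pinched manifolds of dimension $n\geq 3$ is recorded as open in \cite{FH26}. Our first result proves it.

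\begin{thm}\label{A}
Let $M$ be a complete manifold of dimension $n\geq3$ with $-b^2\leq K\leq -a^2<0$. The following are equivalent.
\begin{itemize}
\item[(a)] $[\wo_M]=0$ in $H^n_b(M,\br)$.
\item[(b)] $h(M)>0$.
\item[(c)] $\omega_M$ has a smooth bounded primitive.
\end{itemize}
If these conditions fail, then $\|[\wo_M]\|_\infty\geq\varepsilon_n b^{-n}$, where $\varepsilon_n>0$ depends only on $n$.
\end{thm}

No assumption is made on the injectivity radius, the volume or the topology. The restriction $n\geq 3$ is necessary, since the class is nonzero for every pinched surface other than the disc and the cylinder \cite{FH26}. Our proof uses the lower curvature bound only to bound the volumes of balls of one fixed radius in the universal cover (Theorem \ref{thm:pinched}).

Whether (b) implies (c) on an arbitrary Riemannian manifold is a question of Sullivan \cite{Su76}. Gromov \cite{Gr81} asserted that it does. Proofs were given for bounded geometry \cite{BW92,Si01} and for locally symmetric spaces \cite{KK15}, and the general case is listed as open in \cite{Ha25}. We answer the question with the best constant.

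\begin{thm}\label{B}
The volume form of a Riemannian manifold $M$ has a smooth bounded primitive if and only if $h(M)>0$. In that case, the infimum of the sup norms of its smooth primitives is $1/h(M)$.
\end{thm}

The expectation in \cite{KK11} carries no pinching hypothesis, and Had\v{z}iosmanovi\'c \cite{Ha25} raised the question whether (a) implies (c) without bounded geometry. In this generality the answer is negative in every dimension $n\geq3$. Indeed, the lower curvature bound in Theorem \ref{A} cannot be replaced by any bound that deteriorates at infinity.

\begin{thm}\label{C}
Let $n\geq3$, and let $F:[0,\infty)\to[2,\infty)$ be nondecreasing and unbounded. There is a complete $n$-manifold $M$ of infinite volume and positive injectivity radius, with a point $o$, such that
$$-F(d(o,x))\leq K_x\leq-1\quad\text{for all }x\in M,$$
and such that $[\wo_M]=0$ but $h(M)=0$.
\end{thm}

The reason is that the bounded fundamental class measures boundaries in units set by the curvature. We call $M$ \emph{locally pinched with scale $\kappa$} if $\kappa$ is a smooth function with $\inf\kappa>0$, the function $1/\kappa$ is Lipschitz, and $-b^2\kappa^2\leq K\leq-\kappa^2$ for some constant $b$. Constant $\kappa$ gives the pinched manifolds, and the examples in Theorem \ref{C} are locally pinched.

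\begin{thm}\label{D}
Let $M$ be a complete manifold of dimension $n\geq3$, locally pinched with scale $\kappa$. Then $[\wo_M]=0$ if and only if there is a constant $C$ such that
$$\Vol(U)\leq C\int_{\partial U}\kappa^{n-1}$$
for all relatively compact open sets $U$ with smooth boundary.
\end{thm}

In dimension three we can dispense with lower curvature bounds altogether, by adding a topological term to the area. Let $S$ be a closed oriented surface, possibly disconnected, and let $\chi_-(S)$ be the sum of $\max(0,-\chi)$ over its components. A null-homologous smooth map $f:S\to M$ to a noncompact three-manifold encloses the algebraic volume $\mathcal V(f)=\int_Sf^*\zeta$, where $\zeta$ is any primitive of $\omega_M$.

\begin{thm}\label{E}
Let $M$ be a complete noncompact three-manifold with $K\leq-1$. Then $[\wo_M]=0$ if and only if there is a constant $C$ such that
$$|\mathcal V(f)|\leq C\big(\Area(f)+\chi_-(S)\big)$$
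for all null-homologous smooth maps $f:S\to M$.
\end{thm}

We do not obtain a comparable criterion for all manifolds with $K\leq -1$ in dimensions $n\geq4$.

The main step is an explicit formula that turns a bounded primitive of $\wo_M$ into a differential primitive of $\omega_M$. It combines Weil's proof of the de Rham theorem \cite{We52} with Gromov's idea of smoothing in the universal cover \cite{Gr82}. The earlier passages from bounded cochains to bounded forms rely on homogeneity \cite{BI07,KK11} or on a triangulation of bounded geometry \cite{Si01,Ha25}. Our formula needs neither, and it works in all degrees. Let $H^*_{bdR}(M,\br)$ be the cohomology of the complex of bounded forms with bounded differential.

\begin{cor}\label{F}
If $M$ is complete and pinched negatively curved, then integration over geodesic simplices defines an injection $H^k_{bdR}(M,\br)\to H^k_b(M,\br)$ for every $k\geq3$.
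\end{cor}

\section{Bounded primitives of the volume form}

In this section $M$ is any Riemannian $n$-manifold, and we prove a weighted form of Theorem \ref{B}. For a $k$-form $\alpha$, let $|\alpha|(x)$ be the supremum of $|\alpha_x(v_1,\dots,v_k)|$ over unit vectors $v_i$. Note that $|\xi\wedge\alpha|\leq|\xi|\,|\alpha|$ for every $1$-form $\xi$.

A measurable primitive is produced by the duality argument behind the continuous max-flow min-cut theorem of Strang \cite{St83}; see also \cite{Gri06}. To make it smooth without changing its differential, we use a variant of de Rham's regularization \cite[\S15]{dR84}.

\begin{lemma}\label{lem:smooth}
Let $w>0$ be continuous and let $\zeta$ be a smooth $k$-form. Let $\beta$ be a measurable $k$-form with $|\beta|\leq w$ and $d\beta=d\zeta$ in the sense of distributions. For every $\varepsilon>0$ there is a smooth $k$-form $\beta'$ with $d\beta'=d\zeta$ and $|\beta'|\leq(1+\varepsilon)w$.
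\end{lemma}

\begin{proof}
Choose smooth functions $\chi_1,\chi_2,\ldots\geq0$, each compactly supported in a chart, so that the supports are locally finite and the sets $O_i=\{\chi_i>0\}$ cover $M$. Fix $i$. For small $v\in\br^n$, the formula $s_v(x)=x+\chi_i(x)v$ in the chart defines a diffeomorphism of $M$ that is the identity outside $O_i$. Let $m_t$ be a nonnegative mollifier supported in $\{|v|\leq t\}$. For a locally bounded measurable form $\gamma$, put
$$R_i\gamma=\int s_v^*\gamma\; m_t(v)\,dv .$$
The operator $R_i$ commutes with $d$ and does not change $\gamma$ outside $O_i$. The substitution $z=x+\chi_i(x)v$ shows that $R_i\gamma$ is smooth on $O_i$. If $\gamma$ is smooth near a point $x\notin O_i$, then so is $R_i\gamma$, because every $s_v$ fixes $x$.

Define $\beta_0=\beta$ and $\beta_i=R_i\beta_{i-1}+(\zeta-R_i\zeta)$. By induction, $d\beta_i=d\zeta$ and $\beta_i$ is smooth on $O_1\cup\dots\cup O_i$. As $v\to0$, the map $s_v$ tends to the identity in $C^1$. Also $w$ is positive and uniformly continuous on the compact set $\supp\chi_i$. We can therefore choose $t$ at the $i$-th step so small that
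$$|\beta_i|\leq\big(1+\varepsilon(1-2^{-i})\big)w.$$
The sequence $\beta_i$ is eventually constant near each point, and its limit is the required form.
\end{proof}

For a continuous function $w>0$, set
$$h_w(M)=\inf_U\frac{1}{\Vol(U)}\int_{\partial U}w,$$
with $U$ as in the definition of $h(M)$. Theorem \ref{B} is the case $w=1$ of the following.

\begin{thm}\label{thm:dual}
For every continuous $w>0$,
$$h_w(M)=\inf_{0\neq f\in C_c^\infty(M)}\frac{\int w|df|}{\int|f|}
=\Big(\inf_{d\beta=\omega_M}\ \sup_M\frac{|\beta|}{w}\Big)^{-1}.$$
Here $\beta$ is smooth, and the last expression is $0$ if there is no primitive with $|\beta|/w$ bounded.
\end{thm}

\begin{proof}
Call the second and third expressions $p$ and $q$. Stokes' theorem gives $q\leq h_w(M)$. The coarea formula and Sard's theorem give
$$\int w|df|=\int_0^\infty\Big(\int_{\{|f|=t\}}w\Big)dt\geq h_w(M)\int_0^\infty\Vol\{|f|>t\}\,dt=h_w(M)\int|f|,$$
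so $h_w(M)\leq p$.

It remains to prove $p\leq q$, and we may assume $p>0$. Then $M$ is noncompact, so $\omega_M$ has a smooth primitive $\zeta$. Give $1$-forms the norm $\int w|\cdot|$. The functional $df\mapsto-\int f\omega_M$ is well defined on $dC_c^\infty(M)$ and has norm at most $1/p$. By the Hahn--Banach theorem and $L^1$--$L^\infty$ duality, there is a measurable $(n-1)$-form $\beta$ with $|\beta|\leq w/p$ and
$$\int df\wedge\beta=-\int f\omega_M\qquad\text{for all }f\in C_c^\infty(M).$$
Thus $d\beta=\omega_M=d\zeta$ in the sense of distributions. Lemma \ref{lem:smooth} gives smooth primitives bounded by $(1+\varepsilon)w/p$ for every $\varepsilon>0$. Hence $q\geq p$.
\end{proof}

\section{Bounded fundamental class}

In this section we estimate integrals over geodesic simplices in terms of the local size of the curvature. Let $M=\Gamma\backslash X$ be complete with $K\leq0$, where $X$ is the universal cover. We use the same letter for a function or form on $M$ and for its lift.

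For $y\in X$, let $P_y$ be the homotopy operator of the Poincar\'e lemma in normal coordinates at $y$. Explicitly, if $\gamma:[0,\ell]\to X$ is the unit speed geodesic from $y$ to $x$, then
\begin{equation}\label{eq:cone}
(P_y\alpha)_x(v_1,\dots,v_{k-1})=\int_0^\ell\alpha(\gamma',J_1,\dots,J_{k-1})\,dt,
\end{equation}
where $J_i$ is the Jacobi field with $J_i(0)=0$ and $J_i(\ell)=v_i$. We have $dP_y+P_yd=\mathrm{id}$ in positive degrees. Since each $|J_i|$ is convex,
\begin{equation}\label{eq:trivial}
|P_y\alpha|(x)\leq d(x,y)\sup_{[y,x]}|\alpha|.
\end{equation}

The geodesic simplex $[y_0,\dots,y_k]$ is the geodesic cone from $y_0$ over $[y_1,\dots,y_k]$. (Coning from the last vertex amounts to reversing the order of the vertices, and gives the same bounded cohomology classes.) For a $k$-form $\alpha$, put
\begin{equation}\label{eq:hat}
\wa(y_0,\dots,y_k)=\int_{[y_0,\dots,y_k]}\alpha=\int_{[y_1,\dots,y_k]}P_{y_0}\alpha=(P_{y_{k-1}}\cdots P_{y_0}\alpha)(y_k).
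\end{equation}
Let $\delta$ be the usual alternating coboundary for functions on $X^{k+1}$. By Stokes' theorem, $\delta\wa=\widehat{d\alpha}$.

Let $\mathcal C^k$ be the space of all bounded $\Gamma$-invariant functions on $X^{k+1}$. A bounded singular cochain on $M$ gives an element of $\mathcal C^k$ by evaluation on geodesic simplices. Conversely, an element of $\mathcal C^k$ gives a bounded singular cochain by evaluation on the vertices of a lifted simplex. Both operations are chain maps of norm at most one, and they exchange the two meanings of $\wa$. Thus the vanishing and the seminorm of $[\wa]$ can be tested in $\mathcal C^*$.

The next lemma is a weighted version of the estimate of Inoue and Yano \cite{IY82}.

\begin{lemma}\label{lem:cone}
Suppose that $K\leq-\kappa^2$, where $\kappa>0$ is smooth and $|d(1/\kappa)|\leq L$.
\begin{enumerate}
\item If $\alpha$ is a $k$-form on $X$ with $k\geq2$ and $|\alpha|\leq\kappa^k$, then $|P_y\alpha|\leq(L+2)^{2k-3}\kappa^{k-1}$ for every $y$.
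\item The integral of $\kappa^2$ over any geodesic $2$-simplex is at most $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a nonzero normal Jacobi field along $\gamma$ with $J(0)=0$. The Jacobi equation gives
\begin{equation}\label{eq:jacobi}
|J|''\geq\kappa^2|J|\quad\text{on }(0,\ell].
\end{equation}

(1) Let $j$ solve $j''=\kappa^2j$ along $\gamma$, with $j(0)=1$ and $j'(0)=\kappa(\gamma(0))$. Then $j$ and $j'$ are positive. By \eqref{eq:jacobi}, the function $|J|'j-|J|j'$ is nondecreasing, and it starts out positive. Hence
$$|J(t)|\leq|J(\ell)|\,j(t)/j(\ell).$$
The function $z=j'/(\kappa j)$ satisfies $z(0)=1$ and
$$z'=\kappa\big(1-z^2+z\,(1/\kappa)'\big).$$
Put $\lambda=L+2$. The right side is negative when $z=\lambda$ and positive when $z=1/\lambda$, so $1/\lambda\leq z\leq\lambda$ throughout. It follows that
$$\big((j')^{k-1}\big)'=(k-1)(j')^{k-2}\kappa^2j\geq\lambda^{2-k}\kappa^kj^{k-1},$$
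and therefore
$$\int_0^\ell\kappa^kj^{k-1}dt\leq\lambda^{k-2}j'(\ell)^{k-1}\leq\lambda^{2k-3}\kappa(x)^{k-1}j(\ell)^{k-1}.$$
Only the normal components of the $J_i$ contribute to \eqref{eq:cone}, so (1) follows.

(2) The simplex is the cone from a point $y$ over a unit speed geodesic segment $\sigma(s)$. If $y$ lies on the complete geodesic through $\sigma$, its area is zero. Otherwise $r(s)=d(y,\sigma(s))$ is smooth and $|r'|<1$. Let $J$ be the Jacobi field along $[y,\sigma(s)]$ that vanishes at $y$ and ends at the normal component of $\sigma'(s)$. Then $|J(\ell)|^2=1-(r')^2$, and the second variation formula gives $r''=\langle J',J\rangle(\ell)$. The area element of the cone is $|J|\,dt\,ds$. By \eqref{eq:jacobi},
$$\int_0^\ell\kappa^2|J|\,dt\leq|J|'(\ell)=\frac{r''}{\sqrt{1-(r')^2}}=(\arcsin r')'.$$
The integral of the last expression in $s$ is at most $\pi$.
\end{proof}

\begin{cor}\label{cor:bdd}
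Under the hypotheses of Lemma \ref{lem:cone}, let $\alpha$ be a $k$-form on $M$.
\begin{enumerate}
\item If $k\geq2$ and $|\alpha|/\kappa^k$ is bounded, then $\wa$ is bounded.
\item If $k\geq3$ and $\alpha=d\beta$ with $|\beta|/\kappa^{k-1}$ bounded, then $\wa$ is the coboundary of a bounded cochain.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:hat}, $\wa(y_0,\dots,y_k)$ is the integral of the $2$-form $P_{y_{k-3}}\cdots P_{y_0}\alpha$ over $[y_{k-2},y_{k-1},y_k]$. So (1) follows from the two parts of Lemma \ref{lem:cone}. For (2), apply (1) to $\beta$ and use $\wa=\delta\widehat\beta$.
\end{proof}

\section{Bounded cochains and bounded differential forms}

In this section we construct differential primitives from cochains. We keep the notation of the previous section.

Let $f:Y\to M$ be a smooth map from a connected manifold, with lift $\tilde f:\widetilde Y\to X$. The group $\pi_1(Y)$ acts on $X$ through $f_*$. A \emph{marked partition} for $f$ consists of a $\pi_1(Y)$-set $I$, a locally finite smooth partition of unity $\{\varphi_i\}_{i\in I}$ on $\widetilde Y$, and points $y_i\in X$, such that $i\mapsto\varphi_i$ and $i\mapsto y_i$ are equivariant. The main case is $f=\mathrm{id}_M$. Other maps will be needed only in Section \ref{sec:three}.

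For a $\Gamma$-equivariant map $T:X^{p+1}\to\Omega^q(X)$, define
$$\Theta(T)=\sum_{i_0,\dots,i_p}\varphi_{i_0}\,d\varphi_{i_1}\wedge\dots\wedge d\varphi_{i_p}\wedge\tilde f^*T(y_{i_0},\dots,y_{i_p}).$$
The sum is locally finite, so this is a smooth form, even if $T$ is not measurable in its arguments. It is invariant and descends to $Y$. Real cochains are included as maps with values in the constant functions.

When $Y$ has a metric, put $\Lambda=\sum_i|d\varphi_i|$. Then
\begin{equation}\label{eq:theta}
|\Theta(T)|(x)\leq\Lambda(x)^p\max\big|\tilde f^*T(y_{i_0},\dots,y_{i_p})\big|(x),
\end{equation}
where the maximum is over the indices $i$ with $x\in\supp\varphi_i$.

\begin{prop}\label{prop:formula}
Let $\alpha$ be a closed $k$-form on $M$, $k\geq 1$, and let $c\in\mathcal C^{k-1}$. For $0\leq p\leq k-1$, put $A_p(y_0,\dots,y_p)=P_{y_p}\cdots P_{y_0}\alpha$. Then the form
\begin{equation}\label{eq:beta}
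\beta=\Theta(c)+\sum_{p=0}^{k-1}(-1)^p\Theta(A_p)
\end{equation}
satisfies $d\beta=f^*\alpha-\Theta(\wa-\delta c)$.
\end{prop}

\begin{proof}
We have $\sum\varphi_i=1$ and $\sum d\varphi_i=0$. So in $\Theta(\delta T)$ only the face omitting the first argument contributes, and we obtain
\begin{equation}\label{eq:dtheta}
d\Theta(T)=\Theta(\delta T)+(-1)^p\Theta(dT).
\end{equation}
In particular $d\Theta(c)=\Theta(\delta c)$.

Set $A_{-1}=\alpha$ and $(\delta A_{-1})(y_0)=\alpha$. We claim that $dA_p=(-1)^p\delta A_{p-1}$. For $p=0$ this is $dP_y\alpha=\alpha$. For $p\geq1$, the homotopy formula and induction give
\begin{align*}
dA_p(y_0,\dots,y_p)&=A_{p-1}(y_0,\dots,y_{p-1})-P_{y_p}\,dA_{p-1}(y_0,\dots,y_{p-1})\\
&=\sum_{i=0}^p(-1)^{p-i}A_{p-1}(y_0,\dots,\widehat{y_i},\dots,y_p),
\end{align*}
as claimed. By \eqref{eq:dtheta}, $d\Theta(A_p)=\Theta(\delta A_p)+\Theta(\delta A_{p-1})$. The alternating sum telescopes:
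$$d\sum_{p=0}^{k-1}(-1)^p\Theta(A_p)=f^*\alpha+(-1)^{k-1}\Theta(\delta A_{k-1}).$$
By \eqref{eq:hat}, $A_{k-1}(y_0,\dots,y_{k-1})$ is the function $x\mapsto\wa(y_0,\dots,y_{k-1},x)$. Hence the identity $\delta\wa(y_0,\dots,y_k,x)=0$ says that $\delta A_{k-1}=(-1)^k\wa$. The proposition follows.
\end{proof}

We now choose the partition. It is built in $X$, so the injectivity radius of $M$ plays no role.

\begin{lemma}\label{lem:partition}
Let $\rho>0$ be a smooth bounded function on $M$ with $|d\rho|\leq1$. Suppose that
\begin{equation}\label{eq:volume}
\Vol B_X(x,\rho(x))\leq V\rho(x)^n\qquad\text{for all }x\in X.
\end{equation}
Then there is a marked partition for $\mathrm{id}_M$ with $\Lambda\leq D/\rho$ and with $d(x,y_i)\leq3\rho(x)$ for $x\in\supp\varphi_i$. The constant $D$ depends only on $n$ and $V$.
\end{lemma}

\begin{proof}
Divide $M$ into a locally finite family of small Borel sets, each contained in an evenly covered ball. Their lifts $E_i$ form a $\Gamma$-invariant locally finite partition of $X$, and we may arrange that $\operatorname{diam}E_i\leq\inf_{E_i}\rho$. Choose $y_i\in E_i$ equivariantly.

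Let $\psi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, with $|\psi'|\leq3$. Define
$$m(x,y)=\psi\Big(\frac{d(x,y)}{\rho(x)}\Big),\quad Z(x)=\int_Xm(x,y)\,dy,\quad\varphi_i(x)=\frac1{Z(x)}\int_{E_i}m(x,y)\,dy.$$
The $\varphi_i$ form a smooth, locally finite, equivariant partition of unity. Since $K\leq0$, we have $Z\geq b_n(\rho/2)^n$, where $b_n$ is the volume of the Euclidean unit ball. Moreover $|d_xm|\leq6/\rho(x)$, and $d_xm$ vanishes for $y\notin B_X(x,\rho(x))$. Thus
$$\Lambda(x)\leq\frac2{Z(x)}\int_X|d_xm|\,dy\leq\frac{12\cdot2^nV}{b_n\,\rho(x)}.$$

If $\varphi_i(x)\neq0$, then some $y\in E_i$ has $d(x,y)\leq\rho(x)$. Hence $\operatorname{diam}E_i\leq\rho(y)\leq2\rho(x)$, and $d(x,y_i)\leq3\rho(x)$. This inequality extends to $\supp\varphi_i$ by continuity.
\end{proof}

\begin{prop}\label{prop:main}
Let $\rho$ and $D$ be as in Lemma \ref{lem:partition}. Let $\alpha$ be a closed bounded $k$-form on $M$, $k\geq 1$, such that $\wa$ is bounded, and let $c\in\mathcal C^{k-1}$. There are a smooth $(k-1)$-form $\beta$ on $M$ and a constant $C$ such that
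$$|\beta|\leq C\rho^{1-k},\qquad|\alpha-d\beta|\leq(D/\rho)^k\,\|\wa-\delta c\|_\infty .$$
\end{prop}

\begin{proof}
Define $\beta$ by \eqref{eq:beta}, using the partition of Lemma \ref{lem:partition}. The second estimate follows from Proposition \ref{prop:formula} and \eqref{eq:theta}.

For the first, fix $x\in X$. All marked points that contribute at $x$ lie in the closed ball of radius $3\rho(x)$ about $x$, and this ball is convex. Applying \eqref{eq:trivial} repeatedly within it gives $|A_p|(x)\leq(6\rho(x))^{p+1}\|\alpha\|_\infty$ for these points. By \eqref{eq:theta},
$$|\beta|\leq(D/\rho)^{k-1}\|c\|_\infty+\|\alpha\|_\infty\sum_{p=0}^{k-1}6^{p+1}D^p\rho .$$
As $\rho$ is bounded, this is at most a constant times $\rho^{1-k}$.
\end{proof}

\section{Pinched negatively curved manifolds}

In this section we prove Theorems \ref{A} and \ref{D} and Corollary \ref{F}. We begin with a stronger form of Theorem \ref{A}.

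\begin{thm}\label{thm:pinched}
Let $M$ be a complete manifold of dimension $n\geq3$ with $K\leq-a^2<0$. Suppose that, for some $r$ and $V$, every ball of radius $r$ in the universal cover has volume at most $Vr^n$. Then conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{A} are equivalent. If they fail, then $\|[\wo_M]\|_\infty\geq(r/D)^n$, where $D=D(n,V)$.
\end{thm}

\begin{proof}
Conditions (b) and (c) are equivalent by Theorem \ref{thm:dual}. Corollary \ref{cor:bdd}, with $\kappa=a$, shows that (c) implies (a). It therefore suffices to show that $\|[\wo_M]\|_\infty<(r/D)^n$ implies (b).

Choose $c\in\mathcal C^{n-1}$ such that
$$\theta=(D/r)^n\|\wo_M-\delta c\|_\infty<1.$$
Proposition \ref{prop:main}, with $\rho=r$, gives a bounded form $\beta$ with $|\omega_M-d\beta|\leq\theta$. For every relatively compact open set $U$ with smooth boundary,
$$(1-\theta)\Vol(U)\leq\int_Ud\beta\leq\|\beta\|_\infty\Area(\partial U).$$
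Hence $h(M)>0$.
\end{proof}

If $K\geq-b^2$, Bishop's volume comparison lets us take $r=1/b$, with $V$ the volume of the unit ball in $\mathbb H^n$. This proves Theorem \ref{A}.

\begin{proof}[Proof of Corollary \ref{F}]
By Corollary \ref{cor:bdd}, the map $[\alpha]\mapsto[\wa]$ is well defined for $k\geq3$. If $\wa=\delta c$ with $c$ bounded, then Proposition \ref{prop:main}, with $\rho=1/b$, gives a bounded primitive of $\alpha$.
\end{proof}

The next statement contains Theorem \ref{D}.

\begin{thm}\label{thm:local}
Let $M$ be a complete manifold of dimension $n\geq3$, locally pinched with scale $\kappa$. The following are equivalent.
\begin{itemize}
\item[(a)] $[\wo_M]=0$.
\item[(b)] $h_{\kappa^{n-1}}(M)>0$.
\item[(c)] $\omega_M$ has a smooth primitive $\beta$ with $|\beta|/\kappa^{n-1}$ bounded.
\end{itemize}
\end{thm}

\begin{proof}
As before, (b) and (c) are equivalent by Theorem \ref{thm:dual}, and (c) implies (a) by Corollary \ref{cor:bdd}.

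Assume (a). Let $L\geq1$ be a Lipschitz constant for $1/\kappa$, and put $\rho=1/(2L\kappa)$. Then $\rho$ is bounded and $|d\rho|\leq1$. On $B_X(x,\rho(x))$ we have $1/\kappa\geq1/(2\kappa(x))$, and hence
$$K\geq-4b^2\kappa(x)^2\geq-b^2/\rho(x)^2 .$$
Bishop's comparison gives \eqref{eq:volume} with $V=V(n,b)$. Write $\wo_M=\delta c$ with $c\in\mathcal C^{n-1}$. Proposition \ref{prop:main} gives a primitive of $\omega_M$ bounded by a constant times $\rho^{1-n}$, which is (c).
\end{proof}

\section{Negatively curved three-manifolds}\label{sec:three}

In this section we prove Theorem \ref{E}. Without a lower curvature bound, Lemma \ref{lem:partition} gives no uniform estimate on $M$. We apply it instead on the surface $S$, with the metric provided by uniformization.

\begin{proof}[Proof of Theorem \ref{E}]
Suppose that $\wo_M=\delta c$ with $c\in\mathcal C^2$. Let $f:S\to M$ be smooth and null-homologous, and let $S_0$ be a component of $S$. For a marked partition $\Phi$ for $f|_{S_0}$, let $\beta_\Phi$ be the $2$-form \eqref{eq:beta} on $S_0$, with $\alpha=\omega_M$.

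We first show that $\int_{S_0}\beta_\Phi$ does not depend on $\Phi$. Let $\{\varphi_i\}$ and $\{\varphi'_j\}$ be two marked partitions. Let $\tau:\br\to[0,1]$ be smooth, with $\tau(0)=0$ and $\tau(1)=1$. The functions $(1-\tau)\varphi_i$ and $\tau\varphi'_j$, with their original marked points, form a marked partition for the composite $S_0\times\br\to S_0\to M$. This composite pulls $\omega_M$ back to zero. So the associated form \eqref{eq:beta} is closed, by Proposition \ref{prop:formula}. It restricts to the two given forms on $S_0\times\{0\}$ and $S_0\times\{1\}$, and Stokes' theorem proves the claim.

We may take $\Phi$ to be the pullback of a marked partition for $\mathrm{id}_M$, obtained by lifting a partition of unity subordinate to evenly covered balls. Then $\beta_\Phi=f^*\zeta$, where $\zeta$ is a primitive of $\omega_M$ that does not depend on $S_0$. Consequently,
$$\mathcal V(f)=\sum_{S_0}\int_{S_0}\beta_\Phi$$
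for every choice of marked partitions on the components.

By Lemma \ref{lem:cone} and Corollary \ref{cor:bdd}, with $\kappa=1$, the forms $A_0$, $A_1$ and $A_2$ are bounded by universal constants, wherever the marked points lie. Below, $C_1$ and $C_2$ depend only on $\|c\|_\infty$.

If $S_0$ is a sphere, use the partition consisting of the single function $1$. Then $\beta_\Phi=\tilde f^*P_y\omega_M$, and $|\int_{S_0}\beta_\Phi|\leq C_1\Area(f|_{S_0})$.

Otherwise fix $\varepsilon>0$. Let $g$ be the metric of $M$, and choose a Riemannian metric $g'\geq f^*g$ on $S_0$ with area at most $\Area(f|_{S_0})+\varepsilon$. By uniformization, $g'=\mu^2g''$, where $g''$ is either hyperbolic, or flat of area $\varepsilon$. Apply Lemma \ref{lem:partition} to $(S_0,g'')$ with $\rho=1$, and send the marked points to $X$ by $\tilde f$. This gives a marked partition $\Phi$ for $f|_{S_0}$ whose function $\Lambda$, measured in $g''$, is bounded by a universal constant. The operator norm of $df$ with respect to $g''$ is at most $\mu$. Since $A_0$, $A_1$ and $A_2$ have degrees $2$, $1$ and $0$, estimate \eqref{eq:theta} gives
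$$|\beta_\Phi|_{g''}\leq C_1(\mu^2+\mu+1)\leq C_2(\mu^2+1).$$
Integrating and using the Gauss--Bonnet theorem, we get
$$\Big|\int_{S_0}\beta_\Phi\Big|\leq C_2\big(\Area(f|_{S_0})+2\pi\chi_-(S_0)+2\varepsilon\big).$$
Summing over the components and letting $\varepsilon\to0$ proves the inequality.

Conversely, suppose that the inequality holds with constant $C$. It then holds for Lipschitz maps as well. Indeed, these are uniform limits of smooth maps whose derivatives converge boundedly almost everywhere.

Let $z$ be an integral singular $3$-chain made of geodesic simplices, and let $N=\|\partial z\|_1$. Glue the $N$ triangles of $\partial z$ along cancelling pairs of edges. The result is a closed oriented surface $S$ with $\chi_-(S)\leq N/2$, together with a null-homologous Lipschitz map $f:S\to M$ satisfying $\mathcal V(f)=\wo_M(z)$. By Lemma \ref{lem:cone}(2), $\Area(f)\leq\pi N$. Hence
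$$|\wo_M(z)|\leq C(\pi+\tfrac12)\|\partial z\|_1 .$$
Straightening does not increase $\|\partial z\|_1$, so this holds for all integral chains. By homogeneity and continuity it holds for all real chains. Thus $\partial z\mapsto\wo_M(z)$ is a well-defined bounded functional on the space of boundaries. As in \cite{Ha25}, a Hahn--Banach extension of it is a bounded primitive of $\wo_M$.
\end{proof}

\section{Manifolds of unbounded curvature}

In this section we prove Theorem \ref{C}. The idea is to shrink regions of a hyperbolic manifold. Dividing lengths by $\lambda$ multiplies the ratio of area to volume by $\lambda$, but it multiplies the weighted ratio of Theorem \ref{D} by $\lambda^n$.

\begin{lemma}\label{lem:conformal}
Let $(N,g_0)$ be a hyperbolic manifold of dimension $n\geq3$. Let $u\geq0$ be smooth, with $|du|\leq1/4$ and with $|\nabla^2u|\leq1/4$ in the operator norm. Then $g=\frac12e^{-2u}g_0$ satisfies
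$$-4e^{2u}\leq K_g\leq-e^{2u}.$$
Suppose in addition that $g$ is complete and that, for some $C$,
\begin{equation}\label{eq:hardy}
\int_N|f|e^{-nu}\leq C\int_N|df|\qquad\text{for all }f\in C_c^\infty(N),
\end{equation}
with norms and integrals taken in $g_0$. Then the bounded fundamental class of $(N,g)$ vanishes.
\end{lemma}

\begin{proof}
On the plane spanned by $g_0$-orthonormal vectors $e_1,e_2$,
$$K_g=2e^{2u}\Big(-1+\sum_{i=1}^2\big(\nabla^2u(e_i,e_i)+du(e_i)^2\big)-|du|^2\Big).$$
The expression in parentheses lies between $-2$ and $-1/2$, which gives the curvature bounds. Put $\kappa=e^u$. Then $|d(1/\kappa)|_g=\sqrt2\,|du|\leq1$, so $g$ is locally pinched with scale $\kappa$. Up to constant factors, the two integrals in \eqref{eq:hardy} are $\int|f|$ and $\int\kappa^{n-1}|df|$ computed in $g$. Theorems \ref{thm:dual} and \ref{thm:local} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
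\emph{Step 1: the hyperbolic pieces.} By Millson \cite{Mi76}, there is a closed oriented hyperbolic $n$-manifold containing a closed, two-sided, nonseparating, totally geodesic hypersurface. Cut along it and glue $i$ copies of the result in a row. We obtain a compact manifold $W_i$ with totally geodesic boundary, such that $\Area(\partial W_i)/\Vol(W_i)\to0$. Attach $\partial W_i\times[0,\infty)$ with the metric $dr^2+\cosh^2r\,g_{\partial W_i}$, and put $r=0$ on $W_i$. This gives a convex cocompact hyperbolic manifold $N_i$, and $h_i=h(N_i)$ tends to $0$.

Let $\xi$ be the Lipschitz vector field equal to $\tanh r\,\partial_r$ outside $W_i$ and to $0$ on $W_i$. Then $|\xi|\leq1$. Outside $W_i$ we have $\dv\xi=\cosh^{-2}r+(n-1)\tanh^2r\geq1$. Therefore
\begin{equation}\label{eq:funnel}
\int_{N_i\setminus W_i}|f|\leq\int_{N_i}|df|\qquad\text{for all }f\in C_c^\infty(N_i).
\end{equation}
Cutting off a primitive of the volume form gives a compactly supported vector field with divergence $1$ on $W_i$. Adding a large multiple of $\xi$ produces a bounded field with divergence at least $1$ almost everywhere. Hence $h_i>0$. After discarding finitely many terms and reindexing, we may assume $h_i<1$. Define $a_i>0$ by
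$$e^{-na_i}=h_i .$$

The manifold $N_i$ has only finitely many closed geodesics of length at most $e^{a_i}$. Its fundamental group is finitely generated and linear, hence residually finite. So some finite regular cover has no such geodesics. Passing to a finite cover does not change the Cheeger constant, by Theorem \ref{B}, since both bounded primitives and compact domains lift. Replace $N_i$ and $W_i$ by this cover. Then \eqref{eq:funnel} still holds, and every essential loop in $N_i$ has length greater than $e^{a_i}$.

\emph{Step 2: shrinking.} Choose a relatively compact open set $U_i\subset N_i$ with smooth boundary and $\Area(\partial U_i)\leq2h_i\Vol(U_i)$. Let $u_i:N_i\to[0,a_i]$ be a smooth compactly supported function of $r$, equal to $a_i$ near $W_i\cup\overline{U_i}$. We require its first two derivatives in $r$ to be at most $1/4$ in absolute value. Outside $W_i$ we have $\nabla^2r=\tanh r\,(g_0-dr^2)$, so $u_i$ satisfies the derivative bounds of Lemma \ref{lem:conformal}. By Theorem \ref{thm:dual} and \eqref{eq:funnel},
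\begin{equation}\label{eq:piece}
\int_{N_i}|f|e^{-nu_i}\leq h_i\int_{W_i}|f|+\int_{N_i\setminus W_i}|f|\leq2\int_{N_i}|df|.
\end{equation}

\emph{Step 3: gluing.} Choose $d_i\geq10$ with $F(d_i/\sqrt2)\geq4e^{2a_i}$. A sufficiently small round ball in the domain of discontinuity of $\pi_1(N_i)$ bounds a hyperbolic half-space that embeds in $N_i$ and misses any given compact set. So $N_i$ contains two disjoint closed half-spaces $G_i^+$ and $G_i^-$ that miss $\supp u_i$. Choose half-spaces $H_i^\pm\subset G_i^\pm$ at distance at least $d_i$ from $\partial G_i^\pm$.

Remove the interiors of all the $H_i^\pm$ except $H_1^-$, and let $Q_i$ be what remains of $N_i$. Glue $\partial H_i^+$ to $\partial H_{i+1}^-$ by an isometry compatible with the orientations. We obtain a hyperbolic manifold $(N,g_0)$, and the $u_i$ combine into a smooth function $u$ on $N$. The gluing hyperplanes have pairwise disjoint open $10$-neighborhoods, which we call collars, and $u=0$ on them. The open $10$-neighborhood $Q_i'$ of $Q_i$ in $N$ is isometric to the corresponding neighborhood in $N_i$, and this isometry identifies $u$ with $u_i$.

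Let $M=(N,g)$ with $g=\frac12e^{-2u}g_0$, and choose $o\in H_1^-$. A path of finite length meets only finitely many $Q_i$, and each $Q_i$ is complete. So $M$ is complete. Its volume is infinite because it contains $H_1^-$.

\emph{Step 4: the geometry of $M$.} Lemma \ref{lem:conformal} gives $K\leq-1$, and $K=-2$ outside $\supp u$. A path from $o$ to a point $x\in\supp u_i$ must cross $G_i^-\setminus H_i^-$. Hence $d(o,x)\geq d_i/\sqrt2$, and
$$K_x\geq-4e^{2a_i}\geq-F(d(o,x)).$$

Suppose that $M$ had a geodesic loop of length less than $1/\sqrt2$. It would lie in some $Q_i'$, and so would be a geodesic loop in the complete negatively curved manifold $(N_i,\frac12e^{-2u_i}g_0)$. It would then be essential in $N_i$, with $g_0$-length less than $e^{a_i}$. This contradicts Step 1, so $M$ has positive injectivity radius.

Since $u=a_i$ near $\overline{U_i}$,
$$h(M)\leq\sqrt2\,e^{a_i}\cdot2h_i=2\sqrt2\,h_i^{1-1/n}$$
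for every $i$. Thus $h(M)=0$.

\emph{Step 5: vanishing of the class.} We work in the metric $g_0$. Use the signed distance to the gluing hyperplanes to choose a smooth partition of unity $\{\chi_i\}$ with $\supp\chi_i\subset Q_i'$. We can arrange that $\sum|d\chi_i|$ vanishes outside the collars and is at most $1/4$ on them. Let $f\in C_c^\infty(N)$. Applying \eqref{eq:piece} to each $\chi_if$, and recalling that $u=0$ on the collars, we obtain
$$\int_N|f|e^{-nu}\leq2\sum_i\int_N|d(\chi_if)|\leq2\int_N|df|+\frac12\int_N|f|e^{-nu}.$$
So \eqref{eq:hardy} holds with $C=4$, and $[\wo_M]=0$ by Lemma \ref{lem:conformal}.
\end{proof}

These examples have infinitely generated fundamental group. If we drop the requirements on volume, injectivity radius and curvature growth, there is a simpler example, which in dimension three is tame. It shows that the known nonvanishing of $[\wo_M]$ for pinched manifolds of finite volume also depends on the pinching. For earlier constructions of negatively curved manifolds of finite volume and infinite type, see Nguyen Phan \cite{NP11}.

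\begin{prop}
For every $n\geq3$ there is a complete $n$-manifold $M$ of finite volume with $K\leq-1$, $h(M)=0$ and $[\wo_M]=0$. For $n=3$ it can be chosen diffeomorphic to $S\times\br$, where $S$ is a closed surface.
\end{prop}

\begin{proof}
Let $(N,g_0)$ be an infinite cyclic cover of a closed hyperbolic $n$-manifold, with deck generator $\tau$. Such covers exist by \cite{Mi76}. For $n=3$, take the cover associated with a fibration over the circle \cite{Jo77}. Choose a smooth function $t$ on $N$ with $t\circ\tau=t+1$. It is proper, and $dt$ and $\nabla^2t$ are bounded. For large $R$, the function $u=\frac14\log(R^2+t^2)$ satisfies the derivative bounds of Lemma \ref{lem:conformal}.

Let $M=(N,\frac12e^{-2u}g_0)$. It is complete because $\int(R^2+t^2)^{-1/4}dt=\infty$, and it has finite volume because $n>2$. Cutoff functions of the distance from a point then show, by Theorem \ref{thm:dual}, that $h(M)=0$.

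It remains to check \eqref{eq:hardy}. Choose a compact connected smooth domain $\Omega$ whose translates $\Omega_j=\tau^j\Omega$ cover $N$, with $\Omega_0\cap\Omega_1$ of positive volume. For $f\in C_c^\infty(N)$, let $f_j$ be the $g_0$-mean of $f$ on $\Omega_j$. The Poincar\'e inequality gives, with $C$ independent of $j$,
$$\int_{\Omega_j}|f-f_j|\leq C\int_{\Omega_j}|df|,\qquad|f_j-f_{j+1}|\leq C\int_{\Omega_j\cup\Omega_{j+1}}|df|.$$
The $\Omega_j$ have bounded overlap, and $f_j=0$ for large $j$. Hence $\int_{\Omega_j}|f|\leq C'\int_N|df|$ for all $j$. Since $\sum_j\sup_{\Omega_j}e^{-nu}<\infty$, inequality \eqref{eq:hardy} follows.
\end{proof}

\end{document}
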